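\documentclass{amsart}
\usepackage{amsthm,amsmath,amssymb}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fN}{\mathfrak{N}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\ord}{\operatorname{ord}}
\numberwithin{equation}{section}

\begin{document}

\title[The Lech--Hironaka problem for abelian covers]{The Lech--Hironaka problem for abelian covers and for deformations of monomial algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
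Lech and Hironaka asked whether the Hilbert--Samuel function, or at least one of its sum transforms, can only increase under a flat local extension. We answer this affirmatively for several classes of extensions whose fibers need not be complete intersections. For abelian covers of exponent two of any local ring the inequality holds already for the Hilbert functions. For abelian covers with an arbitrary group and a monomial fiber we prove Hironaka's inequality in all degrees when the tangent cone of the base is integral, and in degrees at most three over any base. We also prove Lech's form of the inequality for all quasi-homogeneous deformations of finite monomial algebras over a standard graded base. The general problem remains open.
\end{abstract}

\maketitle
\tableofcontents
\addtocounter{section}{-1}

\section{Introduction}

Suppose that $(R,\fm)$ is a Noetherian local ring. Its Hilbert function and the sum transforms of this function are
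$$
H^{(0)}_R(t)=\ell(\fm^t/\fm^{t+1}),\qquad H^{(i+1)}_R(t)=\sum_{j\leq t}H^{(i)}_R(j).
$$
Thus $H^{(1)}_R(t)=\ell(R/\fm^{t+1})$ is the Hilbert--Samuel function. Let $(R,\fm)\to(S,\fn)$ be a flat local homomorphism whose fiber $A=S/\fm S$ is Artinian. One expects $S$ to be at least as singular as $R$. The {\bf problem of Lech} \cite{Lech64} asks whether there is an $i$ such that
\begin{equation}\label{LH}
H^{(i)}_R(t)\leq H^{(i)}_S(t)\quad\text{for all } t.
\end{equation}
The {\bf problem of Hironaka} \cite{Hironaka} asks whether one can take $i=1$. If (\ref{LH}) holds for some $i$, it holds for all larger $i$. By the work of Larfeldt and Lech \cite{LL}, these questions are tied to the extension of Bennett's inequality \cite{Bennett} to rings which are not excellent.

Comparing the leading terms in (\ref{LH}) gives {\bf Lech's conjecture} $e(R)\leq e(S)$ on multiplicities \cite{Lech60}. After the work of Ma \cite{Ma1}, \cite{Ma2}, Meng \cite{Meng} and others, this conjecture was recently proved in \cite{OAI}. That proof is asymptotic, and it does not compare the values of the two functions in a given degree.

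Much less is known about (\ref{LH}) itself. Lech proved it for $t=1$, and it holds when $A$ is a complete intersection \cite{Lech64}, \cite{Hironaka}. Herzog \cite{Herzog} treated fibers with unobstructed deformations, and developed criteria for tangential flatness, that is, for flatness of $\gr R\to\gr S$. For monomial fibers the closest result known to us is due to Richter \cite{Richter}. He proved (\ref{LH}) with $i=v+1$ for residually rational extensions of algebras over a field, when the tangent cone of $A$ is defined by monomials of degree two in $v$ variables. With relations of higher degree, elements of small order in $R$ may have very large order in $S$ (Example \ref{ex}), and this is the main difficulty.

We do not solve the problem in general. We solve it in the following cases, where there is no restriction on the embedding dimension, on the degrees of the relations of $A$, or on the characteristic. An \emph{abelian cover} is an $R$-algebra graded by a finite abelian group $G$, with all components free of rank one (Definition \ref{cover}).
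\begin{enumerate}
\item For abelian covers with $G=(\ZZ/2)^k$, inequality (\ref{LH}) holds with $i=0$, for any base and any fiber (Theorem \ref{two}).
\item For quasi-homogeneous deformations of a monomial algebra over any standard graded base, Lech's problem has a positive answer (Theorem \ref{graded}).
\item For abelian covers with any group and a monomial fiber, Hironaka's problem has a positive answer if $\gr R$ is a domain, and also if the cover is quasi-homogeneous (Theorem \ref{main}).
\item For the covers with monomial fiber over an arbitrary base, Hironaka's inequality holds for $t\leq 3$. In higher degrees it holds up to the factor $(t-2)!$, which depends neither on the rings nor on the group (Theorem \ref{low}).
\end{enumerate}
Covers with monomial fiber occur as the families given by maps to Nakamura's $G$-Hilbert scheme \cite{Nakamura} centered at a torus fixed point. This scheme can be singular and reducible \cite{CMT}.

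In (2), (3) and (4) we use the diagram of initial exponents of $S$. The monomials outside the diagram span $S$, so their images span every quotient $R$-module of $S$. A monomial which contributes to $R/\fm^{t+1}$ may have degree much larger than $t$, and we replace it by one of its divisors of degree at most $t$. In (2) and (3) the divisor is obtained by dividing the exponents by the sides of a box. The main point is that the box determined by a socle monomial of maximal weight is long enough in every direction that matters. Initial ideals were used in a related way by Meng \cite{Meng} to compare multiplicities.

The paper is organized as follows. Chapter 1 contains the counting lemma and the case of monogenic extensions. In Chapter 2 we introduce abelian covers and treat exponent two. Chapter 3 deals with quasi-homogeneous deformations, and Chapter 4 with covers with monomial fibers.

All rings are commutative and Noetherian. For $u,v\in\NN^n$ we write $|u|=\sum u_i$, and $u\leq v$ if $u_i\leq v_i$ for all $i$. The standard basis of $\ZZ^n$ is $e_1,\ldots,e_n$. We put $H^{(i)}_R(t)=0$ for $t<0$.

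\section{Diagrams of initial exponents and monogenic extensions}

\subsection{The counting lemma}\label{diagram}
We need the diagram of initial exponents of Hironaka and Bierstone--Milman (see \cite{BM}) in a form which does not require a coefficient field.

Let $(R,\fm)\to(S,\fn)$ be a finite local homomorphism which induces an isomorphism of the residue fields. Choose generators $y_1,\ldots,y_r$ of $\fm$, and elements $x_1,\ldots,x_n$ with $\fn=\fm S+(x_1,\ldots,x_n)$. For $\alpha=(p,u)\in\NN^r\times\NN^n$ put $\mu^\alpha=y^px^u\in S$.

Order $\NN^{r+n}$ first by $|\alpha|$ and then lexicographically. This order $\prec$ is compatible with addition, and every element has finitely many predecessors. Consider the ideals
$$
J_\alpha=(\mu^\beta\mid\beta\succeq\alpha),\qquad J^+_\alpha=(\mu^\beta\mid\beta\succ\alpha)
$$
of $S$, and the complement of the diagram,
$$
\Gamma=\{\alpha\in\NN^{r+n}\mid \mu^\alpha\notin J^+_\alpha\}.
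$$

\begin{lemma}\label{count}
\begin{enumerate}
\item If $\alpha\in\Gamma$ and $\alpha'\leq\alpha$ then $\alpha'\in\Gamma$.
\item $H^{(1)}_S(t)=\#\{\alpha\in\Gamma\mid|\alpha|\leq t\}$.
\item If $\pi:S\to E$ is an $R$-linear surjection onto a module of finite length, then
$$
\ell_R(E)\leq\#\{\alpha\in\Gamma\mid\pi(\mu^\alpha)\neq0\}.
$$
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) follows from $\mu^\gamma J^+_\alpha\subset J^+_{\alpha+\gamma}$.

Since $\fn\mu^\alpha\subset J^+_\alpha$ and $S=R+\fn$, we have $J_\alpha=R\mu^\alpha+J^+_\alpha$. The quotient $J_\alpha/J^+_\alpha$ has length one for $\alpha\in\Gamma$, and is zero otherwise. If $\alpha$ is the first exponent of degree $t+1$ then $J_\alpha=\fn^{t+1}$. This gives (2).

The submodules $\pi(J_\alpha)$ form a descending filtration of $E$. It reaches zero, because $\fm S$ contains a power of $\fn$ and a power of $\fm$ kills $E$. The quotient $\pi(J_\alpha)/\pi(J^+_\alpha)$ has length at most one. It vanishes unless $\alpha\in\Gamma$ and $\pi(\mu^\alpha)\neq0$. This gives (3).
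\end{proof}

\subsection{Monogenic extensions}
The next lemma rests on an exact sequence used by Singh \cite{Singh}.

\begin{lemma}\label{mono}
Let $(R,\fm)$ be a local ring and $f\in R[T]$ a monic polynomial. Let $(S,\fn)$ be the localization of $R[T]/(f)$ at a maximal ideal. Then $H^{(0)}_R(t)\leq H^{(0)}_S(t)$ for all $t$.
\end{lemma}

\begin{proof}
Write $S=D/(f)$, where $(D,\fN)$ is the localization of $R[T]$ at a maximal ideal $(\fm,\varphi)$ with $\varphi$ monic. The ring $R[T]$ is free over the polynomial ring $R[\varphi]$. So $D$ is flat over $R[\varphi]_{(\fm,\varphi)}$, whose maximal ideal generates $\fN$. Hence
$$
\gr D\simeq(\gr R\otimes_{R/\fm}D/\fN)[Z],
$$
where $Z$ is the initial form of $\varphi$. In particular $H^{(0)}_D=H^{(1)}_R$.

Put $C_t=(\fN^{t+1}:f)/\fN^t$. The exact sequence
$$
0\to C_t\to D/\fN^t\xrightarrow{\ f\ }D/\fN^{t+1}\to S/\fn^{t+1}\to0
$$
gives $H^{(1)}_S(t)=H^{(1)}_R(t)+\ell(C_t)$. Since $Z$ is a nonzerodivisor, multiplication by $\varphi$ embeds $C_t$ in $C_{t+1}$. So $\ell(C_t)$ is nondecreasing, and we conclude by taking differences.
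\end{proof}

\section{Abelian covers}

\subsection{Definition and an example}

\begin{definition}\label{cover}
Let $G$ be a finite abelian group. A \emph{$G$-cover} of a ring $R$ is a $G$-graded $R$-algebra $S=\bigoplus_{g\in G}S_g$ such that $S_0=R$ and each $S_g$ is free of rank one.
\end{definition}

This is the local form of the abelian covers studied by Pardini \cite{Pardini}, with $G$ the group of characters. We make no assumption on $R$, on $S$, or on the order of $G$.

\begin{example}\label{ex}
Let $(R,\fm)$ be a local ring, $a,b\in\fm$, and $w\geq2$. The ring
$$
S=R[x_1,x_2]/(x_1^{w+1}-bx_2,\ x_2^{w+1}-ax_1,\ x_1^wx_2^w-ab)
$$
is a cover with the group $\ZZ^2/\langle(w+1,-1),(-1,w+1)\rangle$. Its fiber is defined by monomials and is not a complete intersection. The element $ab$ may have order two in $R$, while it lies in $\fn^{2w}$. So $\gr R\to\gr S$ need not be injective.
\end{example}

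\subsection{Covers of exponent two}

\begin{theorem}\label{two}
Let $(R,\fm)$ be a local ring, let $G=(\ZZ/2)^k$, and let $S$ be a $G$-cover of $R$. Then for every maximal ideal $\fq$ of $S$,
$$
H^{(0)}_R(t)\leq H^{(0)}_{S_\fq}(t)\quad\text{for all } t.
$$
\end{theorem}

\begin{proof}
We use induction on $k$, the case $k=0$ being trivial. Choose a basis $b_g$ of each $S_g$ and write $b_gb_h=c(g,h)b_{g+h}$. Then $b_g^2\in R$, and
\begin{equation}\label{pair}
c(g,h)\,c(g,g+h)=b_g^2\quad\text{for all } g,h\in G.
\end{equation}

Suppose first that $b_g^2\notin\fm^2$ for some $g\neq0$. Put $R_1=R\oplus S_g\simeq R[T]/(T^2-b_g^2)$. By (\ref{pair}), every coset of $\langle g\rangle$ contains an element $h$ such that $c(g,h)$ is a unit. For this $h$, the module $S_h\oplus S_{g+h}$ is free over $R_1$ with basis $b_h$. So $S$ is a $G/\langle g\rangle$-cover of $R_1$. Localize $R_1$ at $\fq\cap R_1$, and apply Lemma \ref{mono} and the inductive assumption.

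Suppose now that $b_g^2\in\fm^2$ for all $g\neq0$. Then $S$ is local with maximal ideal $\fn=\fm\oplus\bigoplus_{g\neq0}S_g$. For $c\in R$ let $\nu(c)$ be the largest $j\in\{0,1,2\}$ with $c\in\fm^j$. Fix $g\neq0$. In (\ref{pair}) either both factors lie in $\fm$, or one is a unit and the other lies in $\fm^2$. Thus $\nu(c(g,h))+\nu(c(g,g+h))\geq2$, and summing over the cosets of $\langle g\rangle$ gives
\begin{equation}\label{average}
\sum_{h\in G}\nu(c(g,h))\geq|G|.
\end{equation}

Let $g_1,\ldots,g_s$ be nonzero elements of $G$ with sum zero, and let $a=b_{g_1}\cdots b_{g_s}\in R$. Computing $ab_h$ one factor at a time, we get for every $h\in G$
$$
a=\prod_{j=1}^sc(g_j,\,h+g_1+\ldots+g_{j-1}).
$$
By (\ref{average}), the sum of the values of $\nu$ on these $s$ factors is at least $s$ on average over $h$. So it is at least $s$ for some $h$, and $a\in\fm^s$.

The ideal $\fn^t$ is $G$-graded. Its component of degree zero is the sum of the ideals $\fm^{t-s}a$ for all such products $a$, where $\fm^{t-s}=R$ if $s\geq t$. Hence $\fn^t\cap R=\fm^t$ for all $t$, and $\gr R\to\gr S$ is injective. The two rings have the same residue field, so the inequality follows.
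\end{proof}

\section{Quasi-homogeneous deformations of monomial algebras}

\subsection{The socle monomial of maximal weight}\label{socle}
Let $K$ be a field. Let $R$ be a \emph{standard graded} $K$-algebra, that is, a quotient of a polynomial ring in variables $y_1,\ldots,y_r$ of degree one by a proper homogeneous ideal. Put $\fm=(y_1,\ldots,y_r)$.

\begin{definition}\label{qh}
A \emph{quasi-homogeneous deformation} over $R$ is a graded $R$-algebra $S$ which is finite and free as an $R$-module, and is generated by homogeneous elements $x_1,\ldots,x_n$ of positive rational degrees $\omega_1,\ldots,\omega_n$.
\end{definition}

The Hilbert functions of $R$ and $S$ are by definition those of the local rings at $\fm$ and at $\fn=\fm S+(x_1,\ldots,x_n)$. In particular $H_S^{(i)}$ is defined by the powers of $\fn$, and not by the grading. We write $\omega\cdot u=\sum\omega_iu_i$.

Let $A=S/\fm S$. Throughout this chapter we assume the following condition.
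\begin{enumerate}
\item[(M)] There is $\sigma\in\NN^n$ such that $\omega\cdot\sigma$ is the top degree of $A$, and $x_i\mapsto X_i$ defines a surjection of $K$-algebras
$$
A\to K[X_1,\ldots,X_n]/(X_1^{w_1},\ldots,X_n^{w_n}),\qquad w_i:=\sigma_i+1.
$$
\end{enumerate}
Condition (M) holds whenever $A=K[X]/I$ with $I$ a monomial ideal. Indeed, take a monomial $X^\sigma\notin I$ of maximal weight $\omega\cdot\sigma$. No monomial of $I$ divides $X^\sigma$, so $I\subset(X_1^{w_1},\ldots,X_n^{w_n})$.

Put $W=\{b\in\NN^n\mid b\leq\sigma\}$. Call an index $i$ \emph{long} if $w_i\omega_i\geq1$, and \emph{short} otherwise.

\begin{lemma}\label{rho}
There is an $R$-linear map $\rho:S\to R$, homogeneous of degree $-\omega\cdot\sigma$, such that:
\begin{enumerate}
\item $\rho(x^\sigma)=1$, and $\rho(x^u)\in\fm$ for $u\neq\sigma$;
\item $\rho(x_i^{w_i}S)=0$ for every short index $i$.
\end{enumerate}
\end{lemma}

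\begin{proof}
Take the monomials $x^b$ with $b\in W$, together with homogeneous lifts of a homogeneous basis of the kernel of the surjection in (M). These elements give a basis of $A$, so they form an $R$-basis of $S$. Let $\rho$ be the coordinate of $x^\sigma$. Modulo $\fm$, it is the surjection in (M) followed by the coefficient of $X^\sigma$. This proves (1), and shows that $\rho(x_i^{w_i}S)\subset\fm$ for every $i$.

Let $i$ be short, and let $e$ be an element of our basis. Then $\deg e\leq\omega\cdot\sigma$. So $\rho(x_i^{w_i}e)$ is a homogeneous element of $\fm$ of degree at most $w_i\omega_i<1$, and it must be zero.
\end{proof}

\subsection{Lech's inequality}

\begin{proposition}\label{conv}
For every real number $\tau$,
$$
\sum_{b\in W}H^{(1)}_R(\lfloor\tau-\omega\cdot b\rfloor)\leq\sum_{b\in W}H^{(1)}_S(\lfloor\tau-\omega\cdot b\rfloor).
$$
\end{proposition}

\begin{proof}
For $b\in W$ define $\pi_b:S\to R$ by $\pi_b(a)=\rho(x^{\sigma-b}a)$. This map has degree $-\omega\cdot b$. By Lemma \ref{rho}(1), the matrix $[\pi_b(x^{b'})]_{b,b'\in W}$ is the identity modulo $\fm$. By Nakayama's lemma the maps $\pi_b$ induce a surjection
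$$
\pi:S\to E=\bigoplus_{b\in W}R/R_{>\tau-\omega\cdot b}.
$$
The length of $E$ is the left hand side of the inequality. The map $\pi$ extends to the localization $S_\fm=S_\fn$, so Lemma \ref{count} applies.

Let $(p,u)\in\Gamma$ with $\pi(y^px^u)\neq0$. Comparing degrees gives $|p|+\omega\cdot u\leq\tau$. By Lemma \ref{rho}(2), we have $u_i<w_i$ for every short $i$. Divide with remainder:
$$
u_i=w_ik_i+b_i,\qquad k\in\NN^n,\quad b\in W.
$$
Since $k\leq u$, we have $(p,k)\in\Gamma$. Since $k_i=0$ for short $i$,
$$
|p|+|k|\leq|p|+\sum_iw_i\omega_ik_i\leq\tau-\omega\cdot b.
$$
The exponent $(p,u)$ is determined by $b$ and $(p,k)$. By Lemma \ref{count}(2), the number of such exponents is at most the right hand side. We conclude by Lemma \ref{count}(3).
\end{proof}

Denote by $P_R(z)=\sum_tH^{(0)}_R(t)z^t$ the Hilbert series. It is a polynomial divided by a power of $1-z$.

\begin{theorem}\label{graded}
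Let $S$ be a quasi-homogeneous deformation over a standard graded algebra $R$. Assume that the fiber is defined by monomials in $x_1,\ldots,x_n$, or more generally that it satisfies {\rm (M)}. Then:
\begin{enumerate}
\item either $P_R=P_S$, or $P_R(z)<P_S(z)$ for all $0<z<1$;
\item there is an $i$ such that $H^{(i)}_R(t)\leq H^{(i)}_S(t)$ for all $t$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) Let $\Theta(\tau)\geq0$ be the difference of the two sides in Proposition \ref{conv}. It is a right continuous step function. For $z=e^{-\lambda}$ with $\lambda>0$, and for real $a$,
$$
\int_\RR\lambda e^{-\lambda\tau}H^{(1)}_R(\lfloor\tau-a\rfloor)\,d\tau
=\sum_jH^{(0)}_R(j)\int_{j+a}^\infty\lambda e^{-\lambda\tau}\,d\tau=z^aP_R(z),
$$
and likewise for $S$. Therefore
$$
\Big(\sum_{b\in W}z^{\omega\cdot b}\Big)\big(P_S(z)-P_R(z)\big)=\int_\RR\lambda e^{-\lambda\tau}\Theta(\tau)\,d\tau.
$$
The integral vanishes for all $\lambda$ if $\Theta=0$, and is positive for all $\lambda$ otherwise.

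(2) We may assume $P_R\neq P_S$. By (1), we can write
$$
P_S-P_R=z^a(1-z)^eg(z),
$$
where $a\in\NN$, $e\in\ZZ$, and $g$ is a polynomial which is positive on the closed interval $[0,1]$. By P\'olya's theorem \cite[Theorem 56]{HLP}, such a polynomial has the form $g=\sum_{j=0}^Nc_jz^j(1-z)^{N-j}$ for some $N$, with all $c_j\geq0$. So for $i\geq\max(N+e,0)$ the series $(P_S-P_R)/(1-z)^i$ has nonnegative coefficients. These coefficients are the numbers $H^{(i)}_S(t)-H^{(i)}_R(t)$.
\end{proof}

\section{Abelian covers with monomial fibers}

\subsection{The lattice of a cover}
Let $(R,\fm)$ be a local ring with residue field $K$.

\begin{definition}
A $G$-cover $S$ of $R$ has a \emph{monomial fiber} if there are elements $x_i\in S_{g_i}$, $i=1,\ldots,n$, which induce an isomorphism $K[X_1,\ldots,X_n]/I\simeq S/\fm S$ with $I$ a monomial ideal.
\end{definition}

We may assume that no variable $X_i$ lies in $I$. The ring $S$ is local with maximal ideal $\fm S+(x_1,\ldots,x_n)$, so Section \ref{diagram} applies. For $u\in\ZZ^n$ put $\bar u=\sum u_ig_i\in G$, and let
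$$
B=\{u\in\NN^n\mid X^u\notin I\},\qquad\Lambda_+=\{u\in\NN^n\mid\bar u=0\}.
$$
Each component of the fiber has dimension one. So $u\mapsto\bar u$ is a bijection $B\to G$. Denote its inverse by $\beta$. By Nakayama's lemma $x^{\beta(g)}$ is a basis of $S_g$. Thus for $u\in\NN^n$,
\begin{equation}\label{cost}
x^u=c(u)\,x^{\beta(\bar u)},\quad\text{where $c(u)=1$ if $u\in B$, and $c(u)\in\fm$ if $u\notin B$.}
\end{equation}

Apply Lemma \ref{count}(3) to the projection $S\to S_0=R\to R/\fm^{t+1}$. We obtain
\begin{equation}\label{basic}
H^{(1)}_R(t)\leq\#\Sigma_t,\qquad\Sigma_t:=\{(p,u)\in\Gamma\mid u\in\Lambda_+,\ y^px^u\notin\fm^{t+1}\}.
\end{equation}
For $a\in R$ put $\ord(a)=\sup\{j\mid a\in\fm^j\}$.

\begin{lemma}\label{box}
Suppose there is $\sigma\in B$ such that, with $w_i=\sigma_i+1$,
\begin{equation}\label{slope}
\ord(x^u)\geq\sum_i\lfloor u_i/w_i\rfloor\quad\text{for all } u\in\Lambda_+.
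\end{equation}
Then $H^{(1)}_R(t)\leq H^{(1)}_S(t)$ for all $t$.
\end{lemma}

\begin{proof}
For $(p,u)\in\Sigma_t$ write $u_i=w_ik_i+b_i$ with $0\leq b\leq\sigma$. Then $(p,k)\in\Gamma$, and
$$
|p|+|k|\leq|p|+\ord(x^u)\leq t.
$$
The remainder $b$ lies in $B$, and $\bar b=-\sum w_ik_ig_i$. Hence $k$ determines $b$, and therefore $u$. So $(p,u)\mapsto(p,k)$ is injective on $\Sigma_t$. The result follows from (\ref{basic}) and Lemma \ref{count}(2).
\end{proof}

\subsection{Hironaka's inequality}

\begin{theorem}\label{main}
Let $G$ be any finite abelian group, and let $S$ be a $G$-cover of a local ring $R$ with a monomial fiber. Assume one of the following:
\begin{enumerate}
\item $\gr R$ is a domain;
\item $R\to S$ is the localization of a quasi-homogeneous deformation whose generators in Definition \ref{qh} are $x_1,\ldots,x_n$.
\end{enumerate}
Then $H^{(1)}_R(t)\leq H^{(1)}_S(t)$ for all $t$.
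\end{theorem}

\begin{proof}
In both cases we find $\sigma$ satisfying (\ref{slope}).

(1) Here $R$ is a domain, and $\ord$ is additive on products. Let $N=|G|$, so that $x_i^N\in R$. Put
$$
L=\{i\mid x_i^N\neq0\},\qquad\omega_i=\ord(x_i^N)/N\quad\text{for } i\in L,
$$
and let $\NN^L\subset\NN^n$ be the set of exponents supported in $L$. Then $(x^u)^N\neq0$ if and only if $u\in\NN^L$. Raising (\ref{cost}) to the $N$-th power, we see that for $u\in\NN^L$
\begin{equation}\label{linear}
\beta(\bar u)\in\NN^L\quad\text{and}\quad\ord(c(u))=\omega\cdot u-\omega\cdot\beta(\bar u).
\end{equation}

Choose $\sigma\in B\cap\NN^L$ with $\omega\cdot\sigma$ maximal. Fix $i\in L$, and let $b=\beta(\bar\sigma-w_ig_i)$. The class $\bar\sigma-w_ig_i$ is represented by $\sigma+(N-1)w_ie_i\in\NN^L$. So $b\in\NN^L$ by (\ref{linear}), and $\omega\cdot b\leq\omega\cdot\sigma$.

The exponent $b+w_ie_i$ has class $\bar\sigma$, and it differs from $\sigma$ in the $i$-th coordinate. Hence it is not in $B$. By (\ref{cost}) and (\ref{linear}),
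$$
1\leq\ord(c(b+w_ie_i))=\omega\cdot b+w_i\omega_i-\omega\cdot\sigma\leq w_i\omega_i.
$$

Now let $u\in\Lambda_+$. If $u\notin\NN^L$ then $x^u$ is a nilpotent element of the domain $R$, so it is zero. If $u\in\NN^L$ then $\ord(x^u)=\omega\cdot u\geq\sum u_i/w_i$. This proves (\ref{slope}).

(2) Take $\sigma\in B$ of maximal weight as in Section \ref{socle}, and localize the map $\rho$ of Lemma \ref{rho}. For $u\in\Lambda_+$ we have $x^u\in R$, and so $x^u=\rho(x^{\sigma+u})$. If $u_i\geq1$ for some short $i$, this is zero by Lemma \ref{rho}(2). Otherwise $u$ is supported on the long indices, and $x^u$ is a homogeneous element of the standard graded base of degree $\omega\cdot u\geq\sum u_i/w_i$. Again (\ref{slope}) holds.
\end{proof}

\subsection{Covers of an arbitrary base}
For an arbitrary base the function $\ord$ is not additive, and the choice of $\sigma$ made above is not available. We first split off monogenic extensions.

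\begin{lemma}\label{tower}
Suppose $x^u\notin\fm^2$ for some nonzero $u\in\Lambda_+$. Then $u=we_i$, where $w\geq2$ is the order of $g_i$. Moreover $R_1=R[x_i]$ is a local ring isomorphic to $R[T]/(T^w-x^u)$, and $S$ is a $G/\langle g_i\rangle$-cover of $R_1$ with a monomial fiber.
\end{lemma}

\begin{proof}
A \emph{step} in the direction $j$ leads from $b\in B$ to $\beta(\bar b+g_j)$, and has the coefficient $c(b+e_j)$. Call it a \emph{jump} if $b+e_j\notin B$. A jump has its coefficient in $\fm$. Any other step has coefficient $1$ and leads to $b+e_j$.

Start at any $b\in B$, and make $u_j$ steps in each direction $j$, in any order. The path returns to $b$, and the product of the coefficients is $x^u\in\fm\setminus\fm^2$. So every such path contains exactly one jump.

Suppose $u_i,u_j>0$ with $i\neq j$. Start at the largest multiple $b$ of $e_j$ in $B$, and make the first step in the direction $j$. This is a jump, leading to some $b'\in B$. There are no further jumps, so $b=b'+u-e_j$. This is impossible, since $b_i=0<u_i$. Hence $u=we_i$ for some $i$ and $w$. Since $e_i\in B$, we have $g_i\neq0$ and $w\geq2$.

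For each coset of $\langle g_i\rangle$, consider the closed path of $w$ steps through it, and let $b$ be the end of the jump. Then $b,b+e_i,\ldots,b+(w-1)e_i$ are distinct elements of $B$ which represent the whole coset. So $g_i$ has order $w$. For the trivial coset we must have $b=0$, which gives the description of $R_1$. For any coset, the sum of the corresponding components of $S$ is free over $R_1$ with basis $x^b$. Finally, the maximal ideal of $R_1$ is $(\fm,x_i)$, and the new fiber is $K[X]/(I,X_i)$.
\end{proof}

The proof below uses a branching procedure of the kind familiar from integer programming.

\begin{theorem}\label{low}
Let $G$ be any finite abelian group, and let $S$ be a $G$-cover of any local ring $R$ with a monomial fiber. Then
$$
H^{(1)}_R(t)\leq H^{(1)}_S(t)\quad\text{for } t\leq3,\qquad
H^{(1)}_R(t)\leq(t-2)!\,H^{(1)}_S(t)\quad\text{for } t\geq4.
$$
\end{theorem}

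\begin{proof}
By Lemmas \ref{tower} and \ref{mono} and induction on $|G|$, we may assume that
\begin{equation}\label{deep}
x^u\in\fm^2\quad\text{for all nonzero } u\in\Lambda_+.
\end{equation}
For $v\in\NN^n$ put $\hat v=v+\beta(-\bar v)\in\Lambda_+$. If $u\in\Lambda_+$, $u\geq v$ and $u\neq\hat v$, then $u-v\notin B$. This has two consequences:
\begin{enumerate}
\item[(a)] $x^u=c(u-v)x^{\hat v}\in\fm x^{\hat v}$;
\item[(b)] $u_i>\hat v_i$ for some $i$. Otherwise $u-v\leq\beta(-\bar v)$, which would give $u-v\in B$.
\end{enumerate}

We attach to every $u\in\Lambda_+$ a word in the letters $1,\ldots,n$. Start with $v=0$. If $\hat v=u$, stop. Otherwise write down the smallest $i$ with $u_i>\hat v_i$, replace the coordinate $v_i$ by $\hat v_i+1$, and repeat. The vector $v$ increases at each step and remains $\leq u$. So the procedure stops, with a word $i_1\ldots i_s$. This word determines the successive vectors $v$, and hence it determines $u$.

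Let $k_i$ be the number of occurrences of the letter $i$. Then $k\leq u$ and $|k|=s$. All letters belong to the support of $u$. If $s\geq1$, then $i_1$ is the smallest element of this support, since $\hat0=0$. So $k$ determines $i_1$, and at most $(s-1)!$ exponents $u$ give the same $k$. If $s=0$ then $u=0$.

Let $v$ and $v'$ be two consecutive vectors of the procedure. Then $\widehat{v'}\geq v$ and $\widehat{v'}\neq\hat v$, so $x^{\widehat{v'}}\in\fm x^{\hat v}$ by (a). For the first step we use (\ref{deep}) instead. Altogether $x^u\in\fm^{s+1}$ whenever $s\geq1$.

Now let $(p,u)\in\Sigma_t$. Then $(p,k)\in\Gamma$. Either $u=0$ and $|p|\leq t$, or $s\geq1$ and $|p|+s\leq t-1$. Thus $(p,u)\mapsto(p,k)$ maps $\Sigma_t$ to $\{\alpha\in\Gamma\mid|\alpha|\leq t\}$. This map is injective for $t\leq3$, and its fibers have at most $(t-2)!$ elements for $t\geq4$. We conclude by (\ref{basic}) and Lemma \ref{count}(2).
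\end{proof}

\begin{remark}
The factor $(t-2)!$ arises only from forgetting the order of the letters, and we do not know whether it can be removed. We also do not know whether Theorems \ref{graded} and \ref{main} hold for arbitrary fibers.
\end{remark}

\end{document}
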